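\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\ol}{\mathcal{O}_L}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\uA}{\underline{A}}
\newcommand{\Xan}{\mathfrak{X}_{\rm an}}
\newcommand{\Yan}{\mathfrak{Y}_{\rm an}}
\newcommand{\HdR}{H^1_{\rm dR}}
\newcommand{\prev}{{\sigma^{-1}\circ\beta}}
\newcommand{\nxt}{{\sigma\circ\beta}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
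\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[The canonical subgroup theorem]{A Short Proof of the Canonical Subgroup Theorem for Hilbert Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Goren and Kassaei on canonical subgroups of abelian varieties with real multiplication, on their whole domain, cusps included, and for every unramified prime. The proof combines a computation with two-by-two matrices and the fact that the degree of a finite \'etale map is constant along a path.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with ordinary reduction has exactly one subgroup of order $p$ that lifts the kernel of Frobenius. Lubin and Katz \cite{Katz} showed that this subgroup persists as long as the Hasse invariant has valuation less than $p/(p+1)$, a fact that underlies the theory of the operator $U_p$ on overconvergent modular forms. In higher dimension, canonical subgroups were constructed by Abbes and Mokrane \cite{AM}, and then by many others, under bounds on the total Hasse invariant. See \cite{Conrad, Fargues, Rabinoff} and, for general Shimura varieties, the recent work of Nath \cite{Nath}. For abelian varieties with real multiplication, Goren and Kassaei \cite{GK} found a larger domain, cut out by one inequality for each partial Hasse invariant.

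We know of two approaches to their theorem. The original one stratifies the special fibre of the Hilbert modular variety of Iwahori level. It uses the strata to compute the forgetful map on completed local rings (the ``Key Lemma''), and then determines the full preimage of the domain by an analysis of cases. The second, due to Tian \cite[\S3]{Tian} and Hattori \cite{Hattori}, invokes the Breuil--Kisin classification of finite flat group schemes and constructs a Frobenius-stable submodule of the module attached to $A[p]$. The proof given here uses no stratification, no local models and no classification of group schemes over a ramified base, and it solves no equation.

\medskip

Here is the statement. Let $L$ be a totally real field in which $p$ is unramified, and $\BB$ the set of its $p$-adic embeddings, on which the Frobenius $\sigma$ acts. Let $X$ be the moduli space of polarized abelian varieties $\uA$ with real multiplication by $\ol$ and a level structure prime to $p$. Let $Y$ be the space of pairs $(\uA,H)$, where $H\subset A[p]$ is a maximal isotropic $\ol$-subgroup. Forgetting $H$ gives a morphism $\pi\colon\Yan\to\Xan$ between the analytic spaces of the minimal compactifications.

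Every point of $\Xan$ or $\Yan$ has a valuation vector $\nu=(\nu_\beta)\in[0,1]^\BB$, defined in \S\ref{sec:moduli}. On $\Xan$ it records the valuations of the partial Hasse invariants, and on $\Yan$ the partial degrees of $A[p]/H$. Put
\[
\theta_\beta=\nu_\beta+p\,\nu_\prev,
\]
and
\[
\calU=\{P\in\Xan:\theta_\beta(P)<p\ \ \forall\beta\in\BB\},\qquad
\calV=\{Q\in\Yan:\theta_\beta(Q)<p\ \ \forall\beta\in\BB\}.
\]

\medskip

\noindent{\bf Theorem A} \cite[Theorem 5.3.1]{GK}{\bf .}\footnote{Numbers refer to the arXiv version of May 2009. The statement in the introduction of that version has $\sigma$ in place of $\sigma^{-1}$; we follow Theorem 5.3.1, which it summarizes.} \emph{The morphism $\pi$ maps $\calV$ isomorphically onto $\calU$. Its inverse $s^\dagger\colon\calU\to\calV$ extends the section $s^\circ$ that lifts the kernel of Frobenius over the ordinary locus.}

\medskip

\noindent If $s^\dagger(\uA)=(\uA,H)$, then $H$ is the \emph{canonical subgroup} of $\uA$. The proof rests on three observations.
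\begin{enumerate}
\item In a basis of de Rham cohomology adapted to $A\to A/H$, a partial Hasse invariant is a sum $ac+bd$, and on $\calV$ the second term dominates. Hence $\nu(\pi(Q))=\nu(Q)$ for $Q\in\calV$ (Lemma~\ref{lem:compare}).
\item Inside $\pi^{-1}(\calU)$, the open set $\calV$ is therefore also defined by the closed condition $\nu\circ\pi=\nu$. So $\calV\to\calU$ is finite, and it is \'etale away from the cusps.
\item Enlarging a polydisc around a point can only increase the absolute value of a function. This joins every point of $\calU$ of good reduction, within $\calU$, to an ordinary point (Lemma~\ref{lem:path}), where the degree of $\calV\to\calU$ is one.
\end{enumerate}

The plan of separating $\calV$ from the rest of $\pi^{-1}(\calU)$ and computing its degree on the ordinary locus is that of \cite{GK}. Lemma~\ref{lem:compare} is the pointwise content of their Key Lemma. Tian \cite[\S4]{Tian} interpreted their valuations as partial degrees and already proved the Key Lemma by Dieudonn\'e theory; our computation is of the same kind, carried out over a valuation ring. Bijakowski \cite{Bij} showed that the relation between partial degrees and partial Hasse invariants is easy once a subgroup of large degree is given. What we add is that, by (2) and (3), this relation alone yields existence on all of $\calU$. Step (2) makes it unnecessary to determine $\pi^{-1}(\calU)$. Step (3) supplies the connectedness statement that is asserted in the proof of \cite[Lemma 5.3.9]{GK}. The path itself is Berkovich's contraction of a polydisc \cite{Ber90}, and Berkovich spaces were applied to canonical subgroups by Conrad \cite{Conrad} and Rabinoff \cite{Rabinoff}.

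The same computation gives the second theorem of \cite{GK}, which we include for completeness. For a prime $\gerp\mid p$, let $\BB_\gerp\subseteq\BB$ be the $\sigma$-orbit of embeddings inducing $\gerp$. Call $Q\in\Yan$ \emph{canonical at $\gerp$} if $\theta_\beta(Q)<p$ for all $\beta\in\BB_\gerp$, and \emph{anti-canonical at $\gerp$} if $\theta_\beta(Q)>p$ for all $\beta\in\BB_\gerp$.

\medskip

\noindent{\bf Theorem B} \cite[\S5.4]{GK}{\bf .} {\itshape Let $P\in\calU$ correspond to an abelian scheme $\uA$ over $\ok$, where $K$ is complete and algebraically closed.
\begin{enumerate}
\item If $r\in\ok$ has valuation $\max_\beta\nu_\beta(P)$, the canonical subgroup reduces to $\Ker(\Fr)$ modulo $p/r$.
\item At each $\gerp\mid p$, a point $Q=(\uA,C)$ is either canonical or anti-canonical.
\item Let $P'$ correspond to $\uA/C$, and let $\beta\in\BB_\gerp$. If $Q$ is anti-canonical at $\gerp$, then $\nu_\beta(P')=\nu_\nxt(P)/p$. If $Q$ is canonical at $\gerp$, then
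\[
\nu_\beta(P')\geq\min\{1-\nu_\beta(P),\ p\,\nu_\prev(P)\},
\]
with equality when $\theta_\beta(P)\neq1$.
\item We have $P'\in\calU$ if and only if, for each $\gerp$ at which $Q$ is canonical, the numbers $\theta_\beta(P)$ with $\beta\in\BB_\gerp$ are all less than $1$ or all greater than $1$.
\end{enumerate}}

\medskip

\noindent{\bf Notation.} Let $g=[L:\QQ]$. The prime $p$ may be $2$. Let $\kappa$ be a finite field containing all the fields $\ol/\gerp$ with $\gerp\mid p$, let $\QQ_\kappa=W(\kappa)[1/p]$, and view $\BB$ as the set of embeddings $L\to\QQ_\kappa$. An $\ol\otimes W(\kappa)$-module $M$ is the direct sum of its components $M_\beta$, on which $\ol$ acts through $\beta\in\BB$.

The scheme $X/W(\kappa)$ classifies abelian schemes $A$ of dimension $g$ with an action of $\ol$, a polarization datum and a rigid $\Gamma_{00}(N)$-structure with $p\nmid N$. It is required that each component $\omega_{A,\beta}$ of the module of invariant differentials have rank one. The scheme $Y$ classifies in addition a finite flat isotropic $\ol$-subgroup $H\subset A[p]$ of rank $p^g$. We write
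\[
f\colon A\to B=A/H,\qquad f^t\colon B\to A,\qquad f^t\circ f=p,
\]
so that $\Ker(f^t)=A[p]/H$. The minimal compactifications are $\XX$ and $\YY$, and a bar denotes a special fibre.

We take $\Xan$ and $\Yan$ to be the Berkovich spaces of $\XX\otimes\QQ_\kappa$ and $\YY\otimes\QQ_\kappa$. Passing to classical points \cite[\S1.6]{Ber93} turns $\calU$ and $\calV$ into the admissible opens of \cite{GK}, and an isomorphism between them into one of rigid spaces. We represent a point $P$ by a point with values in a complete algebraically closed field $K$, with ring of integers $\ok$ and residue field $k$. It extends to an $\ok$-point, whose closed point is the specialization $\spe(P)$. We say that $P$ has \emph{good reduction} if $\spe(P)$ is not a cusp. The preimage under $\spe$ of an affine open set is an affinoid domain, and the preimage of a closed point is open.

Finally, $\val(p)=1$ and $\nu(x)=\min\{\val(x),1\}$, which makes sense for $x\in\ok/p$.

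\section{Moduli spaces and valuations}\label{sec:moduli}

\subsection{Some facts about the moduli spaces}
We use the following standard facts.

\smallskip

\noindent(M1) The scheme $X$ is smooth over $W(\kappa)$ of relative dimension $g$, and the ordinary locus is dense in $\overline X$ \cite{Rapoport, GO}.

\smallskip

\noindent(M2) The morphism $\pi\colon Y\to X$ is proper, and it is finite \'etale over $\QQ_\kappa$. The quotient $B$ again defines a point of $X$ \cite{Pappas}. At a geometric point, $A$ has an $\ol$-linear polarization $\lambda$ of degree prime to $p$. As $H$ is maximal isotropic, $p\lambda$ descends to an $\ol$-linear polarization $\lambda'$ of $B$ of the same degree as $\lambda$ \cite[\S23]{Mumford}:
\begin{equation}\label{eq:pol}
f^\vee\circ\lambda'\circ f=p\lambda.
\end{equation}

\noindent(M3) The schemes $\XX$ and $\YY$ are normal, flat and projective over $W(\kappa)$, of pure relative dimension $g$, with finitely many cusps in each fibre. The morphism $\pi$ extends to them with $\pi^{-1}(X)=Y$, and so it is finite over $\QQ_\kappa$. Every cusp $\xi$ of $\overline\XX$ or $\overline\YY$ has an integral affine open neighbourhood $Z_\xi$ in the special fibre, all of whose other points are non-cuspidal and ordinary. (The completed local ring at $\xi$ is a ring of $q$-expansions, and the Hasse invariant has $q$-expansion $1$.) See \cite{Chai} and, for Iwahori level, \cite[\S3]{Diamond}.

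\subsection{Some facts about de Rham cohomology}
Let $A$ be an abelian scheme classified by $X$, over a ring $R$.

\smallskip

\noindent(D1) Each $\HdR(A/R)_\beta$ is locally free of rank two and commutes with base change, and $\omega_{A,\beta}$ is a direct summand of it \cite[\S1]{Rapoport}. If $R=k$, it is the reduction modulo $p$ of the $\beta$-component of the contravariant Dieudonn\'e module of $A$, which is free of rank two over $W(k)$ \cite{Oda}.

\smallskip

\noindent(D2) If $pR=0$, the Verschiebung $A^{(p)}\to A$ induces a \emph{surjection}, functorial in $A$,
\[
V\colon\HdR(A/R)_\beta\longrightarrow(\omega_{A,\prev})^{(p)}.
\]
Indeed, $V$ lands in the kernel of Frobenius on $\HdR(A^{(p)}/R)$, which is $\omega_{A^{(p)}}$ by the Cartier isomorphism, and surjectivity can be checked on geometric fibres \cite{Oda}. The partial Hasse invariant $h_\beta$ is the restriction of $V$ to $\omega_{A,\beta}$. The scheme $A$ is ordinary exactly when all the $h_\beta$ are invertible.

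\subsection{Valuations at points of good reduction}

\begin{dfn}
If $P\in\Xan$ corresponds to $\uA/\ok$, let $\nu_\beta(P)=\nu(h_\beta(A\bmod p))$. If $Q\in\Yan$ corresponds to $(\uA,H)/\ok$, let $\nu_\beta(Q)$ be the valuation of the map of free rank one modules $(f^t)^*\colon\omega_{A,\beta}\to\omega_{B,\beta}$.
\end{dfn}

Since $f^t\circ f=p$, we have $\nu_\beta(Q)\in[0,1]$ and
\begin{equation}\label{eq:dual}
\val(f^*\colon\omega_{B,\beta}\to\omega_{A,\beta})=1-\nu_\beta(Q).
\end{equation}

\begin{rmk}
These are the valuations of \cite[\S4.2]{GK}. There $\nu_\beta(Q)$ is $0$ if $\Lie(f^t)_\beta$ is invertible and $1$ if $\Lie(f)_\beta$ is invertible. Otherwise it is $\nu(x_\beta(Q))$, for a parameter $x_\beta$ which modulo $p$ is an equation for the vanishing of $\Lie(f^t)_\beta$. In each case this is the valuation of $\Lie(f^t)_\beta$; compare \cite[\S4]{Tian}.
\end{rmk}

\subsection{Extension to the cusps}\label{subsec:cusps}
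At an ordinary geometric point of $\overline Y$, the group $A[\gerp]$ is the product of a multiplicative group and an \'etale group, both simple under $\ol$. The maximal isotropic subgroup $H[\gerp]$ is one of these two. So exactly one of $\Lie(f)_\beta$ and $\Lie(f^t)_\beta$ is invertible, and both alternatives are open conditions. If $\xi$ is a cusp of $\overline\YY$, then $Z_\xi-\{\xi\}$ is irreducible, and hence $\nu$ is constant on $\spe^{-1}(Z_\xi-\{\xi\})$. The same holds for a cusp of $\overline\XX$, the constant being $0$. As in \cite{GK}, we give $\nu$ this constant value on $\spe^{-1}(\xi)$ as well.

The functions $\nu_\beta$ are \emph{continuous} on $\Xan$ and $\Yan$. Indeed, each space is a finite union of affinoid domains, which are closed, on which $\nu_\beta$ is either constant or of the form $\nu(F)$ for an analytic function $F$. In particular, $\calU$ and $\calV$ are open.

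\section{The effect of $\pi$ on valuations}

\subsection{Adapted bases}

\begin{lem}\label{lem:bases}
Let $(\uA,H)\in Y(\ok)$ and $\beta\in\BB$. There are bases $e_1,e_2$ of $\HdR(A/\ok)_\beta$ and $e_1',e_2'$ of $\HdR(B/\ok)_\beta$ such that
\[
f^*e_1'=e_1,\quad f^*e_2'=pe_2,\qquad (f^t)^*e_1=pe_1',\quad (f^t)^*e_2=e_2'.
\]
\end{lem}

\begin{proof}
Consider first the $\beta$-components of the Dieudonn\'e modules of the special fibres. By \eqref{eq:pol}, the determinant of $f^*$ there is $p$ times a unit of $W(k)$, and so is that of $(f^t)^*=p(f^*)^{-1}$. Thus neither map is divisible by $p$. By (D1), neither map vanishes on the $\beta$-component of the de Rham cohomology of the special fibre.

Over the valuation ring $\ok$ we may write $f^*={\rm diag}(\delta_1,\delta_2)$ with $\val(\delta_1)\leq\val(\delta_2)$. Then $(f^t)^*={\rm diag}(p/\delta_1,p/\delta_2)$. Both matrices are non-zero over $k$, so $\delta_1$ and $p/\delta_2$ are units. It remains to rescale the bases.
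\end{proof}

\subsection{Comparison of valuation vectors}

\begin{lem}\label{lem:compare}
For all $Q\in\Yan$ and $\beta\in\BB$,
\[
\nu_\beta(\pi(Q))\geq\min\{\nu_\beta(Q),\ p(1-\nu_\prev(Q))\},
\]
with equality if the two numbers on the right are different.
\end{lem}

\begin{proof}
If $\spe(Q)$ is a cusp $\xi$, replacing $Q$ by a point of $\spe^{-1}(Z_\xi-\{\xi\})$ changes none of the three numbers. So let $Q=(\uA,H)$ have good reduction. Put $R=\ok/p$, and take bases as in Lemma~\ref{lem:bases}.

Let $ae_1+be_2$ generate $\omega_{A,\beta}$. Identify the target of $V$ for $A_R$ with $R$, and put $c=V(e_1)$ and $d=V(e_2)$. Then
\begin{equation}\label{eq:hasse}
h_\beta=ac+bd\quad\text{in }R.
\end{equation}
One of $a,b$ is a unit by (D1), and one of $c,d$ is a unit by (D2).

We have $(f^t)^*(ae_1+be_2)=pa\,e_1'+b\,e_2'$, and $\omega_{B,\beta}$ is a direct summand. Therefore
\[
\nu_\beta(Q)=\min\{\val(pa),\val(b)\}=\nu(b).
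\]
Next, $Re_1=f^*\HdR(B_R/R)_\beta$. Applying (D2) to $B_R$ and to $f$ gives
\[
Rc=V\bigl(f^*\HdR(B_R/R)_\beta\bigr)=(f^{(p)})^*\bigl((\omega_{B_R,\prev})^{(p)}\bigr).
\]
The Frobenius twist raises a $1\times1$ matrix to its $p$-th power, so \eqref{eq:dual} yields
\[
\nu(c)=\min\{1,\ p(1-\nu_\prev(Q))\}.
\]

The minimum in the lemma is thus $\min\{\nu(b),\nu(c)\}$, and the inequality follows from \eqref{eq:hasse}. If this minimum is $1$, equality is automatic. If it is less than $1$ and the two numbers in the lemma are different, then $\nu(b)\neq\nu(c)$. When $\nu(b)<\nu(c)$, the element $c$ is not a unit, so $d$ is one, and $\nu(h_\beta)=\nu(b)$. When $\nu(c)<\nu(b)$, likewise $a$ is a unit and $\nu(h_\beta)=\nu(c)$.
\end{proof}

\section{The canonical subgroup}

\subsection{A path to the ordinary locus}

\begin{lem}\label{lem:path}
Let $P\in\Xan$ have good reduction. There is a continuous path $(P_\rho)_{0\leq\rho\leq1}$ of points of good reduction such that $P_0=P$, the reduction of $P_1$ is ordinary, and $\nu_\beta(P_\rho)\leq\nu_\beta(P)$ for all $\rho$ and $\beta$.
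\end{lem}

\begin{proof}
Choose an affine open $\Spec(S)\subseteq X$ that contains $\spe(P)$ and over which the bundles $\omega_{A,\beta}$ are trivial. Let $\tilde h_\beta\in S$ lift $h_\beta$. The point $P$ is a section of the smooth $\ok$-scheme $\Spec(S\otimes_{W(\kappa)}\ok)$. Completion along this section gives a Taylor expansion
\[
S\longrightarrow\ok[\![T_1,\dots,T_g]\!],\qquad F\longmapsto\sum_n u_n(F)\,T^n,
\]
with $u_0(F)=F(P)$. For $0\leq\rho\leq1$ put
\[
|F|_\rho=\sup_n|u_n(F)|\,\rho^{|n|}\leq1.
\]
This is a non-decreasing function of $\rho$. It is continuous on $[0,1]$, being a bounded supremum of continuous convex functions. The seminorm $|\cdot|_\rho$ is multiplicative, by Gauss's lemma for $\rho<1$ and by continuity for $\rho=1$. It therefore defines a point $P_\rho$ of $\spe^{-1}(\Spec(S/p))$, which depends continuously on $\rho$. We have $P_0=P$, and $|\tilde h_\beta|_\rho\geq|\tilde h_\beta|_0$ gives $\nu_\beta(P_\rho)\leq\nu_\beta(P)$.

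Reducing coefficients to $k$ turns the expansion of $\tilde h_\beta$ into the image of $h_\beta$ in a completed local ring of $\overline X\otimes k$. This image is non-zero, because the ordinary locus is dense. So some $u_n(\tilde h_\beta)$ is a unit, and $|\tilde h_\beta|_1=1$. As this holds for all $\beta$, the reduction of $P_1$ is ordinary.
\end{proof}

\subsection{The main theorem}
Let $\Xan^\circ\subset\calU$ and $\Yan^{\circ\circ}\subset\calV$ be the loci where $\nu=0$. The first is the ordinary locus, cusps included. The section $s^\circ$ of Theorem A is the section of $\pi$ over $\Xan^\circ$ with image $\Yan^{\circ\circ}$. We do not need to assume that it exists.

\begin{thm}\label{thm:main}
The morphism $\pi$ restricts to an isomorphism $\calV\to\calU$ that preserves valuation vectors. In particular, its inverse $s^\dagger$ maps $\Xan^\circ$ onto $\Yan^{\circ\circ}$, and so extends $s^\circ$.
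\end{thm}

\begin{proof}
\emph{Step 1: $\calV$ is finite over $\calU$.} The inequalities defining $\calV$ say that $\nu_\beta(Q)<p(1-\nu_\prev(Q))$ for all $\beta$. By Lemma~\ref{lem:compare}, $\nu(\pi(Q))=\nu(Q)$ for $Q\in\calV$. Since $\calU$ and $\calV$ are defined by the same inequalities, it follows that
\[
\calV=\{Q\in\pi^{-1}(\calU):\nu(\pi(Q))=\nu(Q)\}.
\]
Hence the open set $\calV$ is also closed in $\pi^{-1}(\calU)$. By (M2) and (M3), the morphism $\calV\to\calU$ is finite, and it is \'etale over the complement $\calU'\subset\calU$ of the finitely many cusps. Its degree $\deg(P)$ is a locally constant function of $P\in\calU'$.

\smallskip

\emph{Step 2: the degree is one at points of good reduction.} Let $P\in\calU$ have good reduction. The path of Lemma~\ref{lem:path} stays in $\calU'$, so $\deg(P)=\deg(P_1)$. We may thus assume that $P$ corresponds to $\uA/\ok$ with ordinary reduction.

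Now $\deg(P)$ is the number of $H$ such that $\nu(\uA,H)=0$. This condition says that $f^t$ is \'etale, that is, that $A[p]/H$ is \'etale, or again that $H$ contains the connected component $A[p]^0$. Both groups have rank $p^g$, so the only candidate is $H=A[p]^0$. This subgroup is $\ol$-stable, and it is isotropic because it is connected while its Cartier dual is \'etale. So $\deg(P)=1$.

Thus $\calV\to\calU$ is an isomorphism over an open set that contains all the points of $\calU$ of good reduction.

\smallskip

\emph{Step 3: the cusps.} Let $\xi$ be a cusp of $\overline\XX$, and let $S$ be the affinoid algebra of $\spe^{-1}(Z_\xi)\subset\calU$. It is a domain because $Z_\xi$ is integral, and it is normal because $\XX$ is. The preimage of $\spe^{-1}(Z_\xi)$ in $\calV$ is an affinoid domain of $\Yan$ whose algebra $S'$ is finite over $S$. The ring $S'$ is reduced and of pure dimension $g=\dim S$, so it is a torsion-free $S$-module. Its rank is one, by Step 2 applied to any point of $\spe^{-1}(Z_\xi-\{\xi\})$. Hence $S\subseteq S'\subseteq{\rm Frac}(S)$, and normality gives $S'=S$.

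So $\calV\to\calU$ is also an isomorphism over each of the open sets $\spe^{-1}(\xi)$. Together with the open set of Step 2, they cover $\calU$.
\end{proof}

This proves Theorem A.

\subsection{Properties of the canonical subgroup}

\begin{proof}[Proof of Theorem B]
(1) Let $H$ be the canonical subgroup. By \eqref{eq:dual} and Theorem~\ref{thm:main}, $\Lie(f)_\beta$ has valuation $1-\nu_\beta(P)\geq\val(p/r)$. So modulo $p/r$ the map $\Lie(f)$ vanishes, and $f$ kills the height one group $\Ker(\Fr)$. This group and $H$ are both finite locally free of rank $p^g$, so they coincide.

(2) Suppose that $\theta_\beta(Q)\leq p\leq\theta_\nxt(Q)$ for some $\beta$. Lemma~\ref{lem:compare} gives
\[
\nu_\beta(P)\geq\nu_\beta(Q),\qquad \nu_\nxt(P)\geq p(1-\nu_\beta(Q)).
\]
Then $\theta_\nxt(P)\geq p$, contrary to $P\in\calU$. So $\theta_\beta(Q)\leq p$ implies $\theta_\nxt(Q)<p$. Going around the orbit $\BB_\gerp$ shows that $Q$ is canonical at $\gerp$ unless it is anti-canonical there.

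(3) The point $Q'=(\uA/C,A[p]/C)$ lies over $P'$. Passing from $Q$ to $Q'$ exchanges $f$ and $f^t$, so $\nu_\beta(Q')=1-\nu_\beta(Q)$. Lemma~\ref{lem:compare} at $Q'$ reads
\[
\nu_\beta(P')\geq\min\{1-\nu_\beta(Q),\ p\,\nu_\prev(Q)\},
\]
with equality when $\theta_\beta(Q)\neq1$. Now apply the same lemma at $Q$. In the canonical case it shows that $\nu(Q)$ and $\nu(P)$ agree on $\BB_\gerp$, which gives the claim. In the anti-canonical case it shows that $1-\nu_\beta(Q)=\nu_\nxt(P)/p$, and this is the smaller term because $\theta_\beta(Q)>1$.

(4) Suppose that $P'\in\calU$. Since $\theta_\beta(Q')=p+1-\theta_\beta(Q)$, part (2) applied to $Q'$ gives the stated condition. Conversely, assume the condition, and let $\beta\in\BB_\gerp$. If $Q$ is anti-canonical at $\gerp$, part (3) gives $\theta_\beta(P')=\theta_\nxt(P)/p$. If $Q$ is canonical at $\gerp$, it gives $\theta_\beta(P')=p\,\theta_\prev(P)$ when the numbers in question are all less than $1$, and $\theta_\beta(P')=p+1-\theta_\beta(P)$ when they are all greater than $1$. In each case $\theta_\beta(P')<p$.
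\end{proof}

\end{document}
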